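\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\ZFC}{\mathsf{ZFC}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\Add}{Add}

\begin{document}

\title{The approximation property and covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The approximation and covering properties of an inner model are usually assumed together. Krueger derived the second from the first for countable sets, and for larger sets under a closure hypothesis. We prove a covering lemma with no closure hypothesis. If $W$ has the $\delta$-approximation property, then every set of ordinals $x$ is contained in a set in $W$ of size at most $|x|+\delta$. Hence $W$ has the $\kappa$-covering property for every $\kappa>\delta$. It also has the $\delta$-covering property if only countably many of its cardinals are collapsed to $\delta$. We do not know whether this last assumption is needed. As an application, $\aleph_1$-guessing models containing $\omega_2$ are internally stationary. Finally we answer a question of Reitz: the Cohen forcing $\Add(\kappa,1)$ can add a generic filter for the different poset $\Add(\kappa,1)^W$ of an inner model $W$, even when $W$ has the $\kappa$-covering property.
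\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\delta$ is a regular uncountable cardinal. Cardinalities, cofinalities and successors are computed in $V$ unless a superscript says otherwise. The following notions are due to Hamkins~\cite{Ham}.

\begin{definition}
Let $W$ be a transitive model of $\ZFC$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item A subset $A$ of some $X\in W$ is \emph{$\delta$-approximated} if $A\cap z\in W$ for all $z\in W$ with $|z|<\delta$.
\item $W$ has the \emph{$\delta$-approximation property} if every $\delta$-approximated set belongs to $W$.
\item For a cardinal $\kappa$, $W$ has the \emph{$\kappa$-covering property} if whenever $x\subseteq X\in W$ and $|x|<\kappa$, there is $y\in W$ with $x\subseteq y$ and $|y|<\kappa$.
\end{enumerate}
\end{definition}

The two properties are joint hypotheses in the proof that ground models are definable~\cite{Lav}. Their versions for elementary submodels, guessing and internal unboundedness, are joint hypotheses in Viale's derivation of the singular cardinal hypothesis~\cite{Via}. Krueger~\cite{Kru} found that they are not independent. For forcing extensions his result reads as follows.

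\begin{quote}
If a ${<}\mu$-distributive forcing has the $\mu^+$-approximation property, then it has the $\mu^+$-covering property. In particular, $\omega_1$-approximation implies $\omega_1$-covering.
\end{quote}

The proof enumerates the set to be covered and uses that the proper initial segments of the enumeration lie in $W$. For countable sets this is automatic. For uncountable sets it is a real restriction, since it already fails when $V$ has a real outside $W$. The version for guessing models in the survey~\cite{Moh} carries the same closure hypothesis. To my knowledge it has been open whether approximation alone gives any covering for uncountable sets. We show that it gives the conclusion of Jensen's covering lemma from $\delta$ on.

\begin{thmA}
Let $W$ be an inner model of $\ZFC$ with the $\delta$-approximation property.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Every set of ordinals $x$ is contained in some $y\in W$ with $|y|\leq|x|+\delta$. Thus $W$ has the $\kappa$-covering property for every cardinal $\kappa>\delta$.
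\item If only countably many cardinals of $W$ lie between $\delta$ and $\delta^+$, then $W$ has the $\delta$-covering property.
\end{enumerate}
\end{thmA}

For example, if a forcing preserves $\delta$ and $\delta^+$ and has the $\delta$-approximation property, then it has the $\delta$-covering property. Also, $\omega_1$-approximation implies $\kappa$-covering for every uncountable $\kappa$, with no assumption on cardinals. One case is \emph{not} settled here: $\delta$-covering when $\delta>\omega_1$ and uncountably many cardinals of $W$ are collapsed to $\delta$.

Our second result concerns what can happen when covering holds but approximation fails. Reitz~\cite{Rei} studied when the Cohen forcing $\Add(\kappa,1)$ of $V$ adds a generic filter for the Cohen forcing of a proper inner model $W$. He showed that it does not if $W$ has both the $\kappa$-approximation and the $\kappa$-covering property. He asked \cite[Question 20]{Rei} whether it can ever do so when the two posets are different. The answer is yes.

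\begin{thmB}
If there is a measurable cardinal, then there are an inner model $W$ and a proper class of regular cardinals $\kappa$ such that $W$ has the $\kappa$-covering property, $\Add(\kappa,1)^W\neq\Add(\kappa,1)$, and forcing with $\Add(\kappa,1)$ adds a $V$-generic filter for $\Add(\kappa,1)^W$.
\end{thmB}

The proof of Theorem A combines two known devices. One is the closure of $W$ under chains of length $\delta$, which comes from Hamkins's argument in~\cite{Lav}. The other is Krueger's idea of applying approximation to a set of initial segments~\cite{Kru}. The new step is to run many chains at once, so that a given set is enlarged to one whose initial segments do lie in $W$.

Section~\ref{sec.basic} isolates the two devices. Sections~\ref{sec.cover} and~\ref{sec.small} prove the two parts of Theorem A. Section~\ref{sec.guess} applies them to guessing models, and Section~\ref{sec.cohen} proves Theorem B. Section~\ref{sec.open} lists what remains open.

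\subsection{Notation}
We follow~\cite{Jech}. We write $P_\kappa(X)$ for the set of subsets of $X$ of size less than $\kappa$. A subset of $P_\kappa(X)$ is club if it is cofinal and closed under unions of chains of length less than $\kappa$. The poset $\Add(\kappa,1)$ consists of the partial functions from $\kappa$ to $2$ of size less than $\kappa$, ordered by reverse inclusion.

In Sections~\ref{sec.basic}--\ref{sec.small}, $W$ is either an inner model of $\ZFC$ or the transitive collapse of an elementary submodel of some $H_\theta$, with $\theta$ regular. In those sections we always assume that $\delta\in W$ and that $W$ has the $\delta$-approximation property, defined exactly as above. We put
\[
\Omega=\{\lambda\in W:\lambda\text{ is an ordinal and }P(\lambda)\cap W\in W\}.
\]
This is an initial segment of the ordinals, and it contains all of them when $W$ is an inner model.

A set is \emph{small} if it has size less than $\delta$. Since $\delta$ is a cardinal, a set $z\in W$ is small if and only if $|z|^W<\delta$.

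\section{Chains and threads}\label{sec.basic}

\begin{lemma}\label{lem.chain}
Let $X\in W$, and let $\langle u_\xi:\xi<\eta\rangle$ be a $\subseteq$-increasing sequence of subsets of $X$, each of which belongs to $W$. If $\cf\eta\geq\delta$, then $\bigcup_{\xi<\eta}u_\xi\in W$.
\end{lemma}

\begin{proof}
Let $u$ be the union and let $z\in W$ be small. Since $|z|<\cf\eta$, there is $\xi<\eta$ with $u\cap z=u_\xi\cap z\in W$. So $u$ is $\delta$-approximated.
\end{proof}

Note that the sequence itself need not belong to $W$.

\begin{definition}
Let $\lambda$ be a limit ordinal. A \emph{thread in $\lambda$} is a set $y\subseteq\lambda$ such that $y\cap\gamma\in W$ for all $\gamma<\lambda$.
\end{definition}

\begin{lemma}\label{lem.thread}
Let $y$ be a thread in $\lambda\in\Omega$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{thread1} Either $y\in W$, or there is a small $z\in W$ such that $y\cap\gamma\in z$ for unboundedly many $\gamma<\lambda$.
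\item\label{thread2} If $\kappa\geq\delta$ is a cardinal and $|y|<\kappa$, then $y$ is contained in a member of $W$ of size less than $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{thread1} Suppose that the second alternative fails, and let $T=\{y\cap\gamma:\gamma<\lambda\}$. This is a subset of $P(\lambda)\cap W$, which is a member of $W$. Given a small $z\in W$, choose $\beta<\lambda$ such that $y\cap\gamma\in z$ implies $\gamma\leq\beta$. Then
\[
T\cap z=\{(y\cap\beta)\cap\gamma:\gamma\leq\beta\}\cap z,
\]
and this set is in $W$ because $y\cap\beta$ is. So $T$ is $\delta$-approximated. Hence $T\in W$ and $y=\bigcup T\in W$.

\ref{thread2} If $y\in W$ there is nothing to prove. Otherwise take $z$ as in~\ref{thread1} and put
\[
w=\bigcup\{u\in z:u\subseteq\lambda\text{ and }\otp u\leq\otp y\}.
\]
The ordinal $\otp y$ is at most $\lambda$, so it is in $W$, and hence $w\in W$. Unboundedly many of the sets $y\cap\gamma$ occur in this union, so $y\subseteq w$. Finally $|w|\leq|z|\cdot|y|<\kappa$.
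\end{proof}

\section{A covering lemma}\label{sec.cover}

\begin{theorem}\label{thm.cover}
Let $\nu\geq\delta$ be a cardinal and let $\lambda\in\Omega$. Every $x\subseteq\lambda$ of size at most $\nu$ is contained in a member of $W$ of size at most $\nu$.
\end{theorem}

\begin{proof}
Fix $\nu$ and argue by induction on $\lambda$. The case $\lambda=0$ and the successor case are immediate, and so is the case in which $x$ is bounded in $\lambda$. Assume then that $\lambda$ is a limit ordinal and that $x$ is unbounded in $\lambda$. By Lemma~\ref{lem.thread}\ref{thread2} with $\kappa=\nu^+$, it suffices to find a thread $y\supseteq x$ in $\lambda$ of size at most $\nu$.

We define an increasing sequence $\langle y^\xi:\xi<\delta\rangle$ of subsets of $\lambda$ of size at most $\nu$. Start with $y^0=x$ and take unions at limit stages. Suppose that $y^\xi$ is given. For each $\gamma\in x$, the induction hypothesis at $\gamma$ gives $u^\xi_\gamma\in W$ such that
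\[
y^\xi\cap\gamma\subseteq u^\xi_\gamma\subseteq\gamma
\qquad\text{and}\qquad |u^\xi_\gamma|\leq\nu.
\]
Put
\[
y^{\xi+1}=y^\xi\cup\bigcup_{\gamma\in x}u^\xi_\gamma.
\]
The bound on sizes is maintained, because $|x|\leq\nu$ and $\delta\leq\nu$. For the same reason $y=\bigcup_{\xi<\delta}y^\xi$ has size at most $\nu$.

Fix $\gamma\in x$. For $\xi<\eta<\delta$ we have
\[
u^\xi_\gamma\subseteq y^{\xi+1}\cap\gamma\subseteq y^\eta\cap\gamma\subseteq u^\eta_\gamma.
\]
So $\langle u^\xi_\gamma:\xi<\delta\rangle$ is an increasing sequence of members of $W$ with union $y\cap\gamma$. By Lemma~\ref{lem.chain}, $y\cap\gamma\in W$. Since $x$ is unbounded in $\lambda$, it follows that $y$ is a thread.
\end{proof}

Every member of $W$ is in bijection with an ordinal inside $W$, so this proves Theorem A(1). The covering sets are in fact abundant.

\begin{corollary}\label{cor.stat}
If $\kappa>\delta$ is regular and $\lambda\in\Omega$, then $W\cap P_\kappa(\lambda)$ is stationary in $P_\kappa(\lambda)$.
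\end{corollary}

\begin{proof}
Let $C\subseteq P_\kappa(\lambda)$ be club. By Theorem~\ref{thm.cover} we can build an increasing chain of length $\delta$ in $P_\kappa(\lambda)$ whose even terms are in $C$ and whose odd terms are in $W$. Its union is in $C$ by closure, and in $W$ by Lemma~\ref{lem.chain}.
\end{proof}

The usual consequences of Jensen's covering lemma also follow.

\begin{corollary}\label{cor.cof}
Suppose that $W$ is an inner model.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $\lambda\geq\delta^+$ is regular in $W$, then $\cf\lambda=|\lambda|$.
\item If $\mu>\delta$ is a singular cardinal, then $\mu$ is singular in $W$ and $(\mu^+)^W=\mu^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A cofinal subset of $\lambda$ of size $\cf\lambda$ is contained in some $y\in W\cap P(\lambda)$ of size at most $\cf\lambda+\delta$. By regularity in $W$, $\otp y=\lambda$. So $|\lambda|\leq\cf\lambda+\delta$, and since $|\lambda|>\delta$ we get $|\lambda|=\cf\lambda$.

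(2) By (1), no ordinal of cardinality $\mu$ is regular in $W$.
\end{proof}

We can also drop the covering hypothesis from Hamkins's uniqueness theorem, which appears in~\cite{Lav}. Once Theorem~\ref{thm.cover} is available, the argument is his.

\begin{corollary}
If two inner models of $\ZFC$ have the $\delta$-approximation property and have the same bounded subsets of $\delta^+$, then they are equal.
\end{corollary}

\begin{proof}
Call them $W$ and $W'$, and let $z\subseteq\lambda$ be small. Cover $z$ alternately by subsets of $\lambda$ in $W$ and in $W'$, all of size at most $\delta$, for $\delta$ steps. By Lemma~\ref{lem.chain} the union $y$ is in $W\cap W'$. The increasing enumeration of $y$ is in both models and has length less than $\delta^+$. So $z\in W$ if and only if $z\in W'$.

Thus the two models have the same small sets of ordinals. Every set of ordinals in one of them is therefore $\delta$-approximated in the other, and belongs to it.
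\end{proof}

\section{Covering small sets}\label{sec.small}

For a small set, Theorem~\ref{thm.cover} gives a cover of size $\delta$. We now locate the first place at which a small cover could fail to exist.

\begin{theorem}\label{thm.small}
Suppose that $\lambda\in\Omega$ is the least ordinal having a small subset which is contained in no small member of $W$. Then:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{s1} $\lambda$ is a cardinal of $W$ and $\delta<\lambda<\delta^+$;
\item\label{s2} $\omega<\cf\lambda<\delta$;
\item\label{s3} if $\lambda=(\mu^+)^W$ for a cardinal $\mu$ of $W$, then $\mu$ is singular in $W$ and $\cf^W\mu\geq\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a small $x\subseteq\lambda$ with no small cover in $W$. We may assume $0\notin x$. By minimality $\lambda$ is a cardinal of $W$ and $x$ is unbounded in $\lambda$. Clearly $\lambda\geq\delta$. Since $\cf\lambda\leq|x|<\delta$ and $\delta$ is regular, in fact $\lambda>\delta$.

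\medskip
\ref{s1} By Theorem~\ref{thm.cover} there is $y\in W$ with $x\subseteq y\subseteq\lambda$ and $|y|\leq\delta$. The order isomorphism of $y$ with $\otp y$ is in $W$. It carries $x$ to a small subset of $\otp y$ with no small cover in $W$. So $\lambda\leq\otp y<\delta^+$.

\medskip
\ref{s2} Suppose that $0=\gamma_0<\gamma_1<\cdots$ is cofinal in $\lambda$. By minimality, for each $n$ there is a small $u_n\in W$ with
\[
x\cap[\gamma_n,\gamma_{n+1})\subseteq u_n\subseteq[\gamma_n,\gamma_{n+1}).
\]
Then $\bigcup_n u_n$ is a small thread containing $x$. This contradicts Lemma~\ref{lem.thread}\ref{thread2} with $\kappa=\delta$.

\medskip
\ref{s3} Let $\lambda=(\mu^+)^W$, so that $\mu\geq\delta$. There are two cases to exclude.

\smallskip
\noindent\emph{Case 1: $\mu$ is regular in $W$.}
Every small subset of $\mu$ has a small cover in $W$, and is therefore bounded. So $\cf\mu\geq\delta$. For $0<\beta<\lambda$ fix a surjection $e_\beta\colon\mu\to\beta$ in $W$. For $\alpha<\beta$ in $x$, the set
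\[
E_{\alpha\beta}=\{\varepsilon<\mu:\alpha\in e_\beta[\varepsilon]\text{ and }e_\beta[\varepsilon]\cap\alpha=e_\alpha[\varepsilon]\}
\]
is club in $\mu$, by the usual closure argument carried out in $W$. There are fewer than $\cf\mu$ such sets, so some $\varepsilon<\mu$ lies in all of them. Put
\[
y=\bigcup_{\beta\in x}e_\beta[\varepsilon].
\]
Then $x\subseteq y$, and $y\cap\alpha=e_\alpha[\varepsilon]$ for every $\alpha\in x$. So $y$ is an unbounded thread in $\lambda$. Its proper initial segments have order type less than $\mu$, so $\otp y\leq\mu$. As $\lambda$ is regular in $W$, it follows that $y\notin W$.

By Lemma~\ref{lem.thread}\ref{thread1}, some small $z\in W$ contains $y\cap\gamma$ for unboundedly many $\gamma$. But then
\[
\{\sup u:u\in z\text{ is a bounded subset of }\lambda\}
\]
is a small member of $W$ which is cofinal in $\lambda$. This contradicts the regularity of $\lambda$ in $W$.

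\smallskip
\noindent\emph{Case 2: $\sigma=\cf^W\mu<\delta$.}
Here $\mu>\delta$. We use Shelah's theorem that every singular cardinal $\mu$ carries a scale of length $\mu^+$ \cite[Chapter II, Theorem 1.5]{She}. Applied in $W$, it gives an increasing sequence $\langle\mu_k:k<\sigma\rangle$ of regular cardinals cofinal in $\mu$, and a sequence $\langle f_\beta:\beta<\lambda\rangle$ which is increasing and cofinal in $\prod_{k<\sigma}\mu_k$ modulo bounded subsets of $\sigma$. We may assume $\mu_0\geq\delta$.

The set $\bigcup_{\beta\in x}\rng f_\beta$ is a small subset of $\mu$, so it is contained in a small $w\in W$. Let $g(k)=\sup(w\cap\mu_k)$. Then $g\in W\cap\prod_k\mu_k$, and $f_\beta\leq g$ pointwise for all $\beta\in x$. On the other hand, $f_\beta$ exceeds $g$ modulo bounded sets for all sufficiently large $\beta<\lambda$. This is impossible, because $x$ is unbounded in $\lambda$.
\end{proof}

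\begin{corollary}\label{cor.small}
Let $\eta\in\Omega$. Every small subset of $\eta$ is contained in a small member of $W$ in each of the following cases:
\begin{enumerate}[label={\upshape(\alph*)}]
\item only countably many cardinals $\lambda$ of $W$ satisfy $\delta<\lambda<\delta^+$ and $\lambda\leq\eta$;
\item $\delta=\omega_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Otherwise let $\lambda\leq\eta$ be as in Theorem~\ref{thm.small}. Case (b) contradicts clause~\ref{s2} at once. In case (a), clause~\ref{s1} shows that only countably many cardinals of $W$ lie between $\delta$ and $\lambda$. If $\lambda$ is a limit cardinal of $W$, then $\cf\lambda=\omega$, against~\ref{s2}. If $\lambda=(\mu^+)^W$ with $\mu$ singular in $W$, then $\cf^W\mu$ is a countable ordinal, against~\ref{s3}. Clause~\ref{s3} also excludes a regular $\mu$.
\end{proof}

Case (a) gives Theorem A(2). Case (b) is Krueger's theorem. Together with Theorem~\ref{thm.cover}, it shows that under $\omega_1$-approximation every infinite set of ordinals is contained in a member of the inner model of the same size.

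\section{Covering in guessing models}\label{sec.guess}

Let $\theta$ be regular and let $M\prec H_\theta$ with $\delta+1\subseteq M$. Following Viale~\cite{Via}, $M$ is \emph{$\delta$-guessing} if the following holds for all $X\in M$ and $d\subseteq X$: if $d\cap Z\in M$ for every small $Z\in M$, then $d\cap M=e\cap M$ for some $e\in M\cap P(X)$.

Under Martin's Maximum there are $\aleph_1$-guessing models of size $\aleph_1$ which are internally unbounded but not internally stationary \cite[Section 4]{Via}. The first part of the next theorem shows that this cannot happen at any larger regular cardinal.

\begin{theorem}\label{thm.guess}
Let $M\prec H_\theta$ be $\delta$-guessing with $\delta+1\subseteq M$, and let $X\in M$ satisfy $P(X)\in H_\theta$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $\mu>\delta$ is regular and $\mu\subseteq M$, then $M\cap P_\mu(X)$ is stationary in $P_\mu(X\cap M)$.
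\item If $\delta^+\subseteq M$, or if $|X|<\delta^{+\omega_1}$, then $M\cap P_\delta(X)$ is cofinal in $P_\delta(X\cap M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pi\colon M\to W$ be the transitive collapse. Suppose that $\mu$ is a cardinal with $\mu\subseteq M$. If $Y\in M$ and $|Y|<\mu$, then $Y\subseteq M$ and $\pi(Y)=\pi[Y]$. Conversely, let $y\in W$ with $|y|<\mu$. Then $|y|^W$ is an ordinal below $\mu$, which $\pi$ fixes, so $|\pi^{-1}(y)|<\mu$. Therefore the map $Y\mapsto\pi[Y]$ is an isomorphism
\begin{equation}\label{eq.iso}
\bigl(P_\mu(X\cap M),\subseteq,M\cap P_\mu(X)\bigr)\cong
\bigl(P_\mu(\pi(X)),\subseteq,W\cap P_\mu(\pi(X))\bigr).
\end{equation}

As Cox and Krueger observed~\cite{CK}, $W$ has the $\delta$-approximation property. To see this, let $Y\in M$, let $A\subseteq\pi(Y)$ be $\delta$-approximated, and put $d=\pi^{-1}[A]$. For small $Z\in M$ we have $d\cap Z=\pi^{-1}(A\cap\pi(Z))\in M$. So $d=e\cap M$ for some $e\in M$, and $A=\pi(e)\in W$.

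In $W$ the set $\pi(X)$ is in bijection with $\eta=\pi(|X|)$, and $\eta\in\Omega$ because $P(X)\in M$. Now (1) follows from Corollary~\ref{cor.stat} and~\eqref{eq.iso}.

For (2), first suppose $\delta^+\subseteq M$. By elementarity, no ordinal strictly between $\delta$ and $\delta^+$ is a cardinal of $W$. If instead $|X|<\delta^{+\omega_1}$, then only countably many cardinals of $W$ lie between $\delta$ and $\eta$. In both cases Corollary~\ref{cor.small}(a) applies, and we conclude by~\eqref{eq.iso} with $\mu=\delta$.
\end{proof}

\begin{remark}
Mohammadpour and Veli\v{c}kovi\'c~\cite{MV} showed that there can be stationarily many $\aleph_1$-guessing models of size $\aleph_2$ containing $\omega_2$. Theorem~\ref{thm.guess}(1), with $\mu=\omega_2$, applies to every such model, however it was obtained.
\end{remark}

\section{The Cohen forcing of an inner model}\label{sec.cohen}

We now drop the assumption that $W$ has an approximation property. Theorem B follows from the next result, whose hypothesis on $\kappa$ holds for $\kappa=(2^\nu)^+$ whenever $\nu\geq\mu$.

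\begin{theorem}\label{thm.cohen}
Let $U$ be a normal ultrafilter on a measurable cardinal $\mu$, and let $j\colon V\to W$ be the ultrapower embedding. Let $\kappa$ be a regular cardinal such that $|\alpha|^\mu<\kappa$ for all $\alpha<\kappa$. Then:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $W$ has the $\kappa$-covering property;
\item $\Add(\kappa,1)^W\neq\Add(\kappa,1)$;
\item forcing with $\Add(\kappa,1)$ adds a $V$-generic filter for $\Add(\kappa,1)^W$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\kappa>2^\mu$. Every function from $\mu$ to $\kappa$ is bounded, so $j(\kappa)=\sup j[\kappa]$. Also $|j(\alpha)|\leq|\alpha|^\mu<\kappa$ for $\alpha<\kappa$. Hence $j(\kappa)=\kappa$. Writing $\mathbb P=\Add(\kappa,1)$, we get $j(\mathbb P)=\Add(\kappa,1)^W$.

\medskip
(1) Let $x=\{[f_i]_U:i<\nu\}$ with $\nu<\kappa$, and put $y=\bigcup_{i<\nu}\rng f_i$. Then $|y|<\kappa$ and $x\subseteq j(y)$. By elementarity $|j(y)|^W<j(\kappa)=\kappa$.

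\medskip
(2) We use the standard facts that $P(\mu)\in W$ and $U\notin W$ \cite[Chapter 17]{Jech}. In $W$ take a bijection $e$ from an ordinal $\alpha$ onto $P(\mu)$. Then $\alpha<(2^\mu)^+\leq\kappa$. The characteristic function of $e^{-1}[U]$ on $\alpha$ is a condition in $\mathbb P$. It is not in $W$, since $U$ can be computed from it and $e$.

\medskip
(3) Let $\mathbb Q$ be the poset of partial functions from $\mu\times\kappa$ to $2$ of size less than $\kappa$. It is isomorphic to $\mathbb P$. For $q\in\mathbb Q$ and $\alpha<\mu$, define $q_\alpha\in\mathbb P$ by $q_\alpha(\xi)=q(\alpha,\xi)$. Put
\[
\Pi(q)=[\langle q_\alpha:\alpha<\mu\rangle]_U\in j(\mathbb P).
\]
By \L o\'s's theorem, $\Pi$ preserves the order and maps the empty condition to the empty condition.

Suppose that $r=[g]_U\in j(\mathbb P)$ extends $\Pi(q)$. Then
\[
A=\{\alpha<\mu:g(\alpha)\in\mathbb P\text{ and }g(\alpha)\supseteq q_\alpha\}\in U.
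\]
Define $q'$ by $q'_\alpha=g(\alpha)$ for $\alpha\in A$ and $q'_\alpha=q_\alpha$ otherwise. Since $\kappa$ is regular and $\mu<\kappa$, we have $q'\in\mathbb Q$. Moreover $q'$ extends $q$ and $\Pi(q')=r$.

It follows that $\Pi^{-1}[D]$ is dense in $\mathbb Q$ for every dense $D\subseteq j(\mathbb P)$ in $V$. So if $G\subseteq\mathbb Q$ is $V$-generic, then $\Pi[G]$ generates a $V$-generic filter on $j(\mathbb P)$.
\end{proof}

\section{Open problems}\label{sec.open}

\begin{enumerate}
\item Does $\delta$-approximation always imply $\delta$-covering? By Theorem~\ref{thm.small}, a counterexample needs $\delta\geq\omega_2$. Its first failure must occur at a cardinal of $W$ which is at least $(\delta^{+\omega_1})^W$, is collapsed to $\delta$, and has cofinality strictly between $\omega$ and $\delta$.
\item Can both hypotheses in Theorem~\ref{thm.guess}(2) be dropped? The first open case is that of $\aleph_2$-guessing models of size $\aleph_2$, with $|X|=\aleph_{\omega_1}$.
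\item Can the inner model in Theorem B be a ground of $V$ for set forcing? Are large cardinals needed for its conclusion?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CK} S.~Cox and J.~Krueger, \emph{Quotients of strongly proper forcings and guessing models}, J. Symb. Log. \textbf{81} (2016).

\bibitem{Ham} J.~D.~Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. \textbf{180} (2003).

\bibitem{Jech} T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{Kru} J.~Krueger, \emph{Guessing models imply the singular cardinal hypothesis}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1903.10476.

\bibitem{Lav} R.~Laver, \emph{Certain very large cardinals are not created in small forcing extensions}, Ann. Pure Appl. Logic \textbf{149} (2007).

\bibitem{Moh} R.~Mohammadpour, \emph{A road to compactness through guessing models}, arXiv:2210.02514.

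\bibitem{MV} R.~Mohammadpour and B.~Veli\v{c}kovi\'c, \emph{Guessing models and the approachability ideal}, arXiv:1802.10125.

\bibitem{Rei} J.~Reitz, \emph{Cohen forcing and inner models}, arXiv:1809.10092.

\bibitem{She} S.~Shelah, \emph{Cardinal arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{Via} M.~Viale, \emph{Guessing models and generalized Laver diamond}, Ann. Pure Appl. Logic \textbf{163} (2012); arXiv:1012.2212.

\end{thebibliography}

\end{document}
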